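\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\bbA}{{\mathbb{A}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\irr}{{\mathrm{irr}}}
\newcommand{\ocM}{\overline{{\mathcal M}}}
\newcommand{\oM}{\overline{{\mathbf M}}}

\begin{document}
\title{Ample classes on spaces of stable maps in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{The problem}
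Kontsevich's spaces of stable maps were first studied over the complex numbers.
Abramovich and Oort \cite{ao} built them over any base scheme $S$, and proved
that $\ocM_{g,n}(\PP^r_S,d)$ is a proper Artin stack with finite stabilizers
whose coarse space is projective. Their proof produces a polarization, but does
not say which line bundles are ample. In genus $0$ and characteristic $0$ much
more is known: Pandharipande \cite{p} computed the rational Picard group, and
Coskun, Harris and Starr \cite{chs} expressed the ample cone in terms of that of
$\oM_{0,n+d}/S_d$. In higher genus, particular ample classes were found by
Cornalba \cite{c2}.

The genus $0$ theory depends on two facts: the stack is smooth and irreducible,
and each map is transverse to a general hyperplane. The first fails in higher
genus, where the stack has many components and arbitrarily bad singularities
\cite{vakil}. The second fails in positive characteristic, because of
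inseparable maps. Even the Picard number seems not to have been computed in
general.

Here we extend the description of the ample cone to every genus and every
characteristic. Attaching $d$ copies of a line to a contracted curve defines a
morphism
$$\alpha:\ocM_{g,n+d}\to\ocM_{g,n}(\PP^r,d).$$
We add at most $n+2$ explicit rational {\em test curves}, and prove the following
(Theorem \ref{Th:main}) over any algebraically closed field, for $r,d\geq1$ and
$2g-2+n+d>0$:
\begin{enumerate}
\item a numerical divisor class is {\bf determined} by its pullback under
$\alpha$ and its degrees on the test curves;
\item the pullback can be {\bf any} $S_d$-invariant class, and the degrees can
be any numbers;
\item every numerical divisor class is {\bf tautological};
\item a class is {\bf ample} (nef) if and only if its pullback is ample (nef)
and its degrees on the test curves are positive (nonnegative).
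\end{enumerate}
The criterion carries over to a noetherian base, and it gives sharp explicit
polarizations. For instance, when $r,d\geq2$, the self-intersection of
$\omega(\sum s_i)\otimes f^*\cO(t)$ on the universal curve is ample exactly when
$t>3/4$ and $t\neq1$, in every characteristic (Corollary \ref{Cor:explicit}).

The shape of the answer, the morphism $\alpha$, and the idea of cutting a map
with a hyperplane come from \cite{chs}. Degeneration of stable maps under a
Borel subgroup was used by Kim and Pandharipande \cite{kp} to prove
connectedness. We need two further arguments. One shows that the curves
described above span all numerical classes of curves, although the space is
reducible. The other is an intersection formula which accounts for contracted
components of any genus and for inseparable maps.

\section{Curves and divisors}
\subsection{Definitions.}
Until \S\ref{Sec:base} the ground field $k$ is algebraically closed, of any
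characteristic. Fix $r,d\geq1$ and $g,n$ with $2g-2+n+d>0$. The last condition
excludes only $(g,n,d)=(0,0,1),(0,1,1),(0,0,2)$. Write
$\ocM=\ocM_{g,n}(\PP^r_k,d)$, and $\oM$ for its coarse space, which is
projective by \cite{ao}. The real vector spaces of divisors and curves modulo
numerical equivalence are denoted $N^1$ and $N_1$.

Every line bundle on $\ocM$ defines a class in $N^1(\oM)$, because a power of it
descends. Indeed, \'etale locally on $\oM$ the stack has a finite locally free
cover by a scheme \cite{km}, and one takes the norm of a local generator. Also
$\ocM$ has a finite cover by a scheme \cite[Theorem 2.7]{ehkv}, so each curve in
$\oM$ is dominated by a family of stable maps over a smooth projective curve.

Choose a complete flag in $\PP^r$, starting with a point $\infty$, a line $L$
and, if $r\geq2$, a plane $P$. Let $\bB\subset\mathbf{PGL}(r+1)$ be its
stabilizer. Lines through $\infty$ are attached to other curves at the point
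$\infty$, unless we say otherwise, and every gluing is followed by
stabilization. The $S_d$-invariant morphism $\alpha$ contracts an
$(n+d)$-pointed curve to $\infty$ and attaches a copy of $L$ at each of the last
$d$ points.

\begin{definition}
The {\em test curves} in $\oM$ are the closures of the following families. In
each, $E$ is a fixed connected prestable curve contracted to $\infty$. It has
genus $g$ and carries all the markings, except where stated.
\begin{enumerate}
\item The curve $\beta_i$, for $1\leq i\leq n$. Attach $d$ copies of $L$ to $E$,
and let the $i$-th marking move along one of them.
\item The curve $\gamma$, for $d\geq2$. Attach to $E$ the map $\PP^1\to L$,
$x\mapsto x^2+tx$, at its pole, together with $d-2$ copies of $L$. Let $t$ vary.
\item The curve $\gamma$, for $d=1$ and $g\geq1$. Take $E$ of genus $g-1$,
attach $L$, and let a fixed contracted tail of genus $1$ move along $L$.
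\item The curve $\eta$, for $r\geq2$. Attach to $E$ a line moving in the pencil
of lines of $P$ through $\infty$, together with $d-1$ copies of $L$.
\end{enumerate}
\end{definition}

The stack of pointed prestable curves of given genus is connected, so the
classes of these curves do not depend on $E$. The family $x^2+tx$ extends over
$t=\infty$ without base change. With $u=1/t$ and $x=y/u$ it reads $y(y+1)/u^2$,
and one blows up the ideals $(y,u^2)$ and $(y+1,u^2)$.

Let $V\subset N_1(\oM)$ be spanned by the test curves and the curves in the
image of $\alpha$. Our first goal is to show that $V=N_1(\oM)$.

\subsection{Invariant maps.}
When a connected solvable linear group acts on a scheme of finite type over $k$,
the Chow groups are generated by invariant subvarieties \cite[Theorem 1]{fmss}.
So it is enough to treat irreducible $\bB$-invariant curves in $\oM$. The
stabilizer of a point on such a curve has codimension at most $1$ in $\bB$.

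\begin{lemma}\label{Lem:fixed}
Let $f:C\to\PP^r$ be a stable map whose image is a union of lines through
$\infty$, and let $L'$ be one of them. Suppose that a connected subgroup
$K\subset\bB$ fixes $[f]\in\oM$ and preserves $L'$.
\begin{enumerate}
\item If $K$ acts on $L'$ as the group of translations, then no node or marking
lies over $L'\setminus\{\infty\}$. Each component mapping onto $L'$ is rational,
and $f$ is a polynomial on it.
\item If $K$ acts on $L'$ as the torus fixing $0$ and $\infty$, then no node or
marking lies over $L'\setminus\{0,\infty\}$. Each component mapping onto $L'$ is
rational, with one zero and one pole.
\end{enumerate}
\end{lemma}

{\bf Proof.} The images of the nodes and markings form a finite $K$-invariant
set, which gives the first assertions. Each element of $K(k)$ is induced by an
automorphism of the pointed curve $C$. The automorphisms preserving a given
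component over $L'$ have finite index, so they induce infinitely many
automorphisms of its normalization. These preserve the set of poles, and in case
(2) the set of zeros. If a smooth projective curve has infinitely many
automorphisms preserving a nonempty finite set, the curve is rational and the
set has at most two points. This proves (2). If there were two poles in case
(1), then $f$ would be a nonconstant Laurent polynomial with $f(cx)-f(x)$
constant for infinitely many $c$, which is impossible. \qed

\subsection{Curves of maps to a line.}\label{Sec:line}
In this subsection $r=1$, and we view $f$ as a function with values in
$L=\bbA^1\cup\{\infty\}$. A {\em sheet} is the normalization of a component on
which $f$ is not constant. Its {\em special points} are those lying over nodes
and markings. A {\em cluster} is a connected component of a fiber $f^{-1}(u)$,
$u\neq\infty$, which contains a node or a marking. Form a graph whose vertices
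are the sheets and the clusters, with one edge for each point of a sheet lying
over a cluster. We call $f$ {\em tree-like} if the sheets are rational and this
graph has no cycle.

A subgroup of $\bB$ of positive dimension contains the translations or a torus.
By Lemma \ref{Lem:fixed}, all points of a $\bB$-invariant curve are tree-like.

A specialization of a tree-like map is tree-like. To see this, take a family
over a discrete valuation ring, extended if necessary. Normalize it along the
nodes of the generic fiber which lie over $\infty$, and discard the components
generically contracted to $\infty$. What remains is glued, along a forest, from
families of genus $0$ and connected families on which $f$ is fiberwise constant.
In its special fiber each non-contracted component is rational, and each node on
such a component is disconnecting. Nothing has been changed over $\bbA^1$, so
the claim follows.

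\begin{lemma}\label{Lem:reduce}
The space $N_1(\oM)$ is spanned by $V$ and the curves of the following kind: all
sheets have degree $1$, there is exactly one cluster, and this cluster moves
along $L$ while everything else is fixed.
\end{lemma}

{\bf Proof.} Let $Z$ be an irreducible curve of tree-like maps. Define the
{\em complexity} of a map as the triple consisting of the number of nodes, the
number of nodes and markings over $\infty$, and minus the number of poles on the
sheets. Order these triples lexicographically. Only finitely many occur.
Complexity cannot drop under specialization. If it stays the same, then no node
is created, no special point moves to $f^{-1}(\infty)$, and the poles and
special points of each sheet remain distinct. We use descending induction on the
complexity of the general point of $Z$.

Consider the tree-like maps which share with the general point of $Z$ the
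following data: the dual graph with its genera, markings and degrees, the set of
special points over $\infty$, and the orders of all poles. We parametrize them
by a product $W=W_0\times W_1$. For $W_0$ take a finite cover, by a scheme, of
the product of the stacks $\mathcal M_{g_v,n_v}$ of smooth curves belonging to
the contracted components.

To define $W_1$, choose a pole on each sheet, and a coordinate $x$ for which
this pole is $x=\infty$ and $f$ has leading coefficient $1$ there. If the sheet
has another pole or special point, place a chosen one at $x=0$. Otherwise
require $f(0)=0$. The parameters are the positions of the remaining poles and
special points, and the coefficients of the partial fraction expansion of $f$. A
sheet $Y$ of degree $e_Y$, with $k_Y$ poles and $s_Y$ other special points, has
$e_Y+k_Y+s_Y-2$ parameters. A cluster with $j$ edges imposes $j-1$ equalities
between values of $f$. The graph is a forest, so these are solved by eliminating
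constant terms. Hence $W_1$ is open in an affine space of dimension
$$m=\sum_Y(e_Y+k_Y-2)+\#\{\text{clusters}\}.$$

Choose a projective compactification $\overline W$ of $W$ on which $W\to\oM$
extends. We claim that $\overline W\setminus W$ maps to tree-like maps of larger
complexity. Take a valuation of $\overline W$ with generic point in $W$, and
suppose that the limit map has the same complexity. The contracted components
stay smooth, so there is a limit in $W_0$. On each sheet the poles and special
points stay distinct, so a normalized coordinate exists over an extension of the
valuation ring. The given coordinate differs from it by $x\mapsto\zeta x+c$,
where $\zeta$ is a root of unity and $c$ is zero or a root of a monic polynomial
over that ring. So there is a limit in $W_1$ as well, proving the claim.

Now lift $Z$ to a curve in $\overline W$ meeting $W$. By homotopy invariance and
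the localization sequence, $A_1(W)$ is generated by the cycles $Z_0\times W_1$
with $\dim Z_0=1-m$. Thus the lift is rationally equivalent to a combination of
the closures of such cycles and of curves in $\overline W\setminus W$. Induction
applies to the latter. For $m\geq2$ there is nothing else. For $m=0$ all sheets
have degree $1$ and there is no cluster, so $W$ maps to the image of $\alpha$.
For $m=1$ we get either a curve of the kind in the statement, or a family with
no cluster and one quadratic polynomial, which is $\gamma$. \qed

\begin{lemma}\label{Lem:junction}
The curves described in Lemma \ref{Lem:reduce} lie in $V$.
\end{lemma}

{\bf Proof.} A {\em junction} is a prestable curve, possibly disconnected, with
$d$ ordered attaching points and some of the markings, such that each connected
component has an attaching point. To {\em place} a junction at $u\in L$ is to
glue its $j$-th attaching point to the point $u$ on the $j$-th of $d$ copies of
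$L$, for all $j$. We consider only collections of junctions for which the result
is connected of genus $g$ and has each marking once.

Let $\Gamma(G,G')$ be the class of the curve obtained by placing $G'$ at
$\infty$ and $G$ at a moving point. It depends only on the genera of the
connected components of $G$ and $G'$, and on the distribution of the points
among them. Junctions need not be stable, so each curve of Lemma
\ref{Lem:reduce} has this form.

Define $G_1*G_2$ by taking $d$ three-pointed rational curves, gluing their first
points to $G_1$ and their second points to $G_2$, and using the third points for
attaching. The locus in $\ocM_{0,3}(L,1)$ where the third marking maps to
$\infty$ is the blowup of $L\times L$ at $(\infty,\infty)$. Glue $G_1,G_2,G_3$
to $d$ copies of its universal curve along the three sections. This maps the
blowup to $\oM$, and the exceptional curve goes to the image of $\alpha$. The
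strict transform of the diagonal is equivalent to the sum of the exceptional
curve and the strict transforms of the two rulings through $(\infty,\infty)$.
Therefore
\begin{equation}\label{Eq:add}
\Gamma(G_1*G_2,G_3)\equiv\Gamma(G_1,G_2*G_3)+\Gamma(G_2,G_1*G_3)\pmod V.
\end{equation}

The trivial junction consists of $d$ one-pointed rational curves, and gives the
zero class when it moves. There are three elementary modifications of it: $P_i$
adds the $i$-th marking to one component, $Q$ gives one component genus $1$, and
$J$ replaces two components by one rational curve with two attaching points. Up
to deformation, each junction is a product of these. By (\ref{Eq:add}) we may
assume that $G$ is elementary. If $G=P_i$, then $G'$ is connected and
$\Gamma(G,G')=\beta_i$. If $G=Q$ and $d=1$, then $\Gamma(G,G')=\gamma$.

Suppose $G=Q$ and $d\geq2$. Let $J$ join the attaching point on the component of
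genus $1$ to another one. The connected junction $G'$ deforms to $J*G''$, where
in $G''$ one of these two points lies by itself on a rational curve. Moreover
$Q*J$ deforms to $J*J$. Applying (\ref{Eq:add}) to both products gives
$$\Gamma(Q,J*G'')+\Gamma(J,Q*G'')\equiv2\,\Gamma(J,J*G'')\pmod V.$$
So only the case $G=J$ remains.

Let $\cN\subset\ocM_{0,2}(L,2)$ be the locus where both markings $s_1,s_2$ map
to $\infty$, and $\cN^\circ$ the open part where $f^{-1}(\infty)=\{s_1,s_2\}$.
For a family in $\cN^\circ$ there is a unique function $x_1$, regular away from
$s_1$, with the same polar part as $f$ at $s_1$ and vanishing at $s_2$. Define
$x_2$ symmetrically. Then $x_1x_2$ and $f-x_1-x_2$ are functions on the base,
and they identify $\cN^\circ$ with $\bbA^2$. Let $N$ be the closure of this
plane in the coarse space of $\cN$. Gluing $s_1$ and $s_2$ to $G'$, in place of
the two lines joined by $J$, defines $N\to\oM$. The line where $x_1x_2$ vanishes
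maps to $\Gamma(J,G')$. Since $A_1(\bbA^2)=0$, this class is a combination of
images of curves in $N\setminus\bbA^2$.

For a map in $N$, every connected component of $f^{-1}(\infty)$ contains a
marking, since otherwise nearby maps would have a third pole. If there are two
components, stability shows that the map is in $\cN^\circ$. Otherwise
$f^{-1}(\infty)$ is a connected contracted curve, to which either one quadratic
polynomial or two copies of $L$ are attached. Thus $N\setminus\bbA^2$ maps into
the union of a curve of class $\gamma$ and the image of $\alpha$. \qed

\subsection{Curves of maps to $\PP^r$.}
\begin{proposition}\label{Prop:span}
For all $r\geq1$ we have $V=N_1(\oM)$.
\end{proposition}

{\bf Proof.} By \S\ref{Sec:line}, every curve of maps to $L$ lies in $V$. Let
$Z$ be an irreducible $\bB$-invariant curve containing a map $f$ whose image has
a component $L'\neq L$. The stabilizer of $L'$ has codimension at most $1$. So
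the closure of $\bB\cdot L'$ is an invariant subvariety of dimension at most
$2$, and $L'\subset P$. The image of $\bB$ in $\mathbf{PGL}(3)$ has dimension
$5$, so $L'$ is preserved by a group of dimension at least $4$. Such a group
cannot act faithfully on a curve, hence $L'$ is a line. It passes through
$\infty$, since the lines missing $\infty$ form an orbit of dimension $2$.

The stabilizer of $L'$ in $\bB$ is connected of codimension $1$. It is therefore
the identity component of the stabilizer of $[f]$. It follows that the image of
$f$ lies in $L\cup L'$. By Lemma \ref{Lem:fixed}(1), all non-contracted
components are polynomial tails attached over $\infty$.

Let $u_t$, $t\in\bbA^1$, be a subgroup of $\bB$ which fixes $L$ pointwise and
translates the pencil of lines of $P$ through $\infty$. Then $Z$ is the closure
of the $u_t$-orbit of $[f]$, and $u_tL'$ tends to $L$ as $t\to\infty$.

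A polynomial of degree $e$ can be deformed to $s\prod(x-c_j)$ with distinct
$c_j$. As $s\to\infty$ this breaks into $e$ lines attached to a contracted
curve. So a chain of projective curves $T$, parametrizing maps to $L\cup L'$,
joins $f$ to a map $f_0$ whose non-contracted components are tails of degree
$1$. For each $T$, resolve the rational map $T\times\PP^1\dashrightarrow\oM$,
$(z,t)\mapsto u_tz$. The fibers over $T$ are numerically equivalent, and all
exceptional curves lie over $t=\infty$, so they parametrize maps to $L$. Modulo
$V$ we may therefore replace $f$ by $f_0$. If $f_0$ has $e$ tails over $L'$,
moving them independently in the pencil defines $(\PP^1)^e\to\oM$. The orbit
closure is the image of the diagonal, and has class $e\eta$. \qed

\subsection{Tautological classes.}
For a family $(C\to B,s_i,f)$ over a smooth projective curve, write
$H=f^*\cO(1)$ and $\omega=\omega_{C/B}$. There are classes in $N^1(\oM)$, given
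by Deligne pairings, whose degrees on the family are
$$\cH=H^2,\qquad\cT=H\cdot(\omega+H),\qquad\cL_i=H\cdot s_i.$$
The classes $\cH$ and $\cL_i$ are clearly nef. We also have the usual classes
$\lambda$ and $\psi_i$.

A {\em type} is either the symbol $\irr$ or a triple $\tau=(h,I,e)$ with
$0\leq h\leq g$, $I\subset[n]=\{1,\dots,n\}$ and $0\leq e\leq d$. A
non-disconnecting node has type $\irr$. A side of a disconnecting node has type
$(h,I,e)$ if it has genus $h$, markings $I$ and degree $e$. The other side then
has type $\bar\tau=(g-h,[n]\setminus I,d-e)$. We use the same language for
$(n+d)$-pointed curves. There the last $d$ points are called {\em free}, and $e$
counts the free points. Put
$$o=(0,\emptyset,0),\qquad\tau_i=(0,\{i\},0),\qquad\tau+j=(h,I,e+j),\qquad
\irr+j=\irr.$$
Each pair $\{\tau,\bar\tau\}$, and also $\irr$, has a boundary class
$\delta_\tau$. Its degree on a family is a sum over the nodes of that type. An
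isolated node contributes its thickness. A node of the general fiber contributes
the self-intersections of its two branches on the normalization. The classes
listed so far are the {\em tautological} ones.

In every characteristic the rational Picard group of $\ocM_{g,n+d}$ is generated
by $\lambda$, the $\psi$ classes and the boundary classes \cite{moriwaki}. By
averaging, each $D\in N^1(\oM_{g,n+d})^{S_d}$ can be written
\begin{equation}\label{Eq:D}
D=a\lambda+\sum_{i=1}^nb(\tau_i)\psi_i+b_1\sum_{j=1}^d\psi_{n+j}
-\sum b(\tau)\delta_\tau,
\end{equation}
where $b(\tau)=b(\bar\tau)$, $b(o)=0$ and $b_1=b(o+1)$. We fix such an
expression. Under stabilization $\psi_i$ pulls back to $\psi_i$ minus the class
of rational tails carrying only the $i$-th point. So for a family of
{\em prestable} pointed curves, the right side of (\ref{Eq:D}) computes the
degree of $D$ on its stabilization.

For $\tau=\irr$, or $\tau=(h,I,e)$ with $e<d$, set
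$$\partial(\tau)=b_1+b(\tau)-b(\tau+1),\qquad\tau^*=\overline{\tau+1},$$
where $\irr^*=\irr$. Then
\begin{equation}\label{Eq:dual}
\partial(o)=0,\qquad\partial(\irr)=b_1,\qquad
\partial(\tau)+\partial(\tau^*)=2b_1.
\end{equation}
Put $\theta=\partial(o+1)$ if $d\geq2$. If $d=1$, put
$\theta=-\partial(g-1,[n],0)$ for $g\geq1$, and $\theta=0$ for $g=0$. Define a
class on $\oM$ by
$$v(D)=a\lambda+\sum_ib(\tau_i)\psi_i-\sum b(\tau)\delta_\tau
+b_1(\cT-\cH)+\frac\theta2\,\cT+\sum_i\partial(\tau_i)\cL_i.$$

\begin{lemma}\label{Lem:move}
Assume $D$ is nef. Take a prestable curve of genus $g$ with $n$ markings and
$d-1$ free points, and a smooth component $G$ of genus $h$. To the $i$-th
marking assign the type $\tau_i$, to a free point the type $o+1$, and to a node
on $G$ the type $\irr$ or the type of its side away from $G$. Then
\begin{equation}\label{Eq:move}
(2h-2)b_1+\sum_y\partial(\tau_y)\geq0,
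\end{equation}
where $y$ runs over the markings, free points and nodes on $G$. In particular,
if $d\geq2$, then
\begin{equation}\label{Eq:convex}
\partial(\tau+1)\leq\partial(\tau)+\theta
\end{equation}
for all $\tau=(h,I,e)$ with $e\leq d-2$. If also $g\geq1$, then $\theta\geq0$,
which is (\ref{Eq:convex}) for $\tau=\irr$.
\end{lemma}

{\bf Proof.} Let the last free point move along $G$, blowing up where it meets a
point $y$. Its $\psi$ class has degree $2h-2+\#\{y\}$. Each $y$ gives a section
of self-intersection $-1$, which contributes $b(\tau_y)$ to (\ref{Eq:D}), and a
new node, which contributes $-b(\tau_y+1)$. So the left side of (\ref{Eq:move})
is the degree of $D$ on this family.

For (\ref{Eq:convex}), take $G$ rational with one free point and two nodes of
types $\tau$ and $(\tau+1)^*$, and use (\ref{Eq:dual}). For the last assertion,
take $G$ rational with one free point and two non-disconnecting nodes. \qed

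\subsection{Positivity.}
Let $(C\to B,s_i,f)$ be a family of stable maps over a smooth projective curve.
After a finite base change, the normalization of $C$ is a disjoint union of
families $C_v\to B$ with smooth connected general fiber. On these, the markings
and the branches of the nodes of the general fiber are disjoint sections
$\sigma$. Each has a type $\tau_\sigma$: it is $\tau_i$ for the $i$-th marking,
and for a branch on $C_v$ it is $\irr$ or the type of the side of the node not
containing that branch. Call $C_v$ a {\em ghost} if $f$ is constant on its
fibers.

\begin{lemma}\label{Lem:sections}
After a further finite base change, the restriction of $H$ to each $C_v$ which
is not a ghost is linearly equivalent to a sum of distinct sections. They lie in
the smooth locus of $C_v\to B$ and differ from the sections $\sigma$.
\end{lemma}

{\bf Proof.} After a base change we can write $f=F\circ f'$ on the generic fiber
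of $C_v$, where $f'$ is generically unramified and $F:\PP^r\to\PP^r$ raises the
coordinates to a power $\mu$ of the characteristic exponent. Since $C_v$ is
normal and $F$ is finite, $f'$ extends to $C_v$. Then $H$ is the class of the
sum of the pullbacks under $f'$ of $\mu$ general hyperplanes.

These hyperplanes miss the images of the finitely many nodes and contracted
components of fibers. They contain the image of no other component of a fiber,
because containing a given curve is a condition of codimension at least $2$. On
the geometric generic fiber their pullbacks are reduced, disjoint, and miss the
sections $\sigma$. So the divisor is horizontal, lies in the smooth locus, and
splits into distinct sections after a base change. \qed

\medskip
Altogether we obtain $d$ sections $q_1,\dots,q_d$, which we regard as free
points. Counting them on a side of a node gives the degree of that side. Define
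\begin{multline*}
\Phi=a\lambda-\sum_\sigma b(\tau_\sigma)\,\sigma^2-\sum_zb(\tau_z)\,w_z
-b_1\sum_jq_j^2\\
+\theta\sum_{j<j'}q_j\cdot q_{j'}
+\sum_{\sigma,j}\partial(\tau_\sigma)\,\sigma\cdot q_j.
\end{multline*}
Here intersections are taken on the normalization, and the last sum involves
only the sections $\sigma$ not on ghosts. The point $z$ runs over the nodes of
the fibers of the $C_v$, with thickness $w_z$ and with type $\tau_z$ in the
fiber of $C$.

Let $G$ run over the maximal connected contracted subcurves of the general
fiber, and over the nodes of the general fiber lying on no contracted component.
Write $h$ for the arithmetic genus of $G$ and $I$ for its set of markings. Let
$\sigma_1,\dots,\sigma_m$ be the branches of non-contracted components at $G$.
Thus $m\geq1$, and a node has $h=0$ and $m=2$. Let $\ell_G\geq0$ be the degree
of the map $B\to\PP^r$ given by $f(G)$.

The pullback of $\omega$ to $C_v$ is $\omega_{C_v/B}$ twisted by the branches.
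The ghosts in $G$ therefore contribute $(2h-2+m)\ell_G$ to $H\cdot\omega$, and
the branches $\sigma_1,\dots,\sigma_m$ contribute $m\ell_G$. By adjunction on
the sections $q_j$,
\begin{align}
\cT-\cH&=-\sum_jq_j^2+\sum_G(2h+2m-2)\ell_G,\notag\\
\cT&=2\sum_{j<j'}q_j\cdot q_{j'}+\sum_G(2h+2m-2)\ell_G.\label{Eq:T}
\end{align}
Substitute these in the definition of $v(D)$. Using (\ref{Eq:dual}) we get
\begin{equation}\label{Eq:v}
v(D)\cdot B=\Phi+\sum_Gc_G\,\ell_G,
\end{equation}
where
\begin{align*}
c_G&=(h+m-1)(2b_1+\theta)+\sum_{i\in I}\partial(\tau_i)
-\sum_{l=1}^m\partial(\tau_{\sigma_l})\\
&=(2h-2)b_1+(h+m-1)\theta+\sum_{i\in I}\partial(\tau_i)
+\sum_{l=1}^m\partial(\tau_{\sigma_l}^*).
\end{align*}

\begin{proposition}\label{Prop:nef}
The class $\cT$ is nef. If $D$ is nef, then so is $v(D)$.
\end{proposition}

{\bf Proof.} The first assertion follows from (\ref{Eq:T}). For the second we
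show that every term of (\ref{Eq:v}) is nonnegative.

{\sc The term $\Phi$.} Blow up a point where two of the sections meet. Say it
lies on $e$ of the $q_j$. Let $\tau=\tau_\sigma$ if it lies on a section
$\sigma$, and $\tau=o$ otherwise. The blowup creates a node of type $\tau+e$ and
thickness $1$. Each intersection number between sections through the point,
including self-intersections, drops by $1$. So $\Phi$ decreases by
\begin{equation}\label{Eq:blowup}
b(\tau+e)-b(\tau)-eb_1+e\,\partial(\tau)+\binom e2\theta
=\sum_{j=0}^{e-1}\bigl(\partial(\tau)+j\theta-\partial(\tau+j)\bigr).
\end{equation}
This is nonnegative by (\ref{Eq:convex}). After finitely many blowups the
sections are disjoint. Gluing the branches back together gives a family of
prestable $(n+d)$-pointed curves, for which $\Phi$ is the right side of
(\ref{Eq:D}). It is the degree of $D$ on the stabilized family $B'$, and so is
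nonnegative.

{\sc The terms $c_G$, for $d\geq2$.} In the general fiber, replace $G$ by a
smooth curve of genus $h$ with the markings $I$ and with $m-1$ free points,
attached at $\sigma_1,\dots,\sigma_m$. Let $Y$ be a connected component of the
rest, attached at $m_Y$ of these points. They are distinct preimages of $f(G)$
on non-contracted components, so $\deg f|_Y\geq m_Y$. Put $\deg f|_Y-m_Y$ free
points on $Y$. There are now $d-1$ free points in all, and the node $\sigma_l$,
seen from the new component, has type $\tau_{\sigma_l}^*$. Thus (\ref{Eq:move})
says $c_G-h\theta\geq0$. If $h>0$, then $g\geq1$ and $\theta\geq0$. In all cases
$c_G\geq0$.

{\sc The terms $c_G$, for $d=1$.} Here $m=1$. Replace $G$ by a rational curve
with the markings $I$ and with $h$ tails of genus $1$. By (\ref{Eq:dual}) each
tail has $\partial(1,\emptyset,0)=2b_1+\theta$. So (\ref{Eq:move}), applied to
the rational curve, says $c_G\geq0$. \qed

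\begin{lemma}\label{Lem:values}
For every $D$ we have $\alpha^*v(D)=D$, and $v(D)$ has degree $0$ on each test
curve. The classes $\cH$, $\cT$ and $\cL_i$ pull back to $0$ under $\alpha$.
Their only nonzero degrees on test curves are
$$\cH\cdot\eta=1,\qquad\cT\cdot\gamma=2,\qquad\cL_i\cdot\beta_i=1.$$
\end{lemma}

{\bf Proof.} The identities (\ref{Eq:T}), (\ref{Eq:v}) and (\ref{Eq:blowup}) do
not require $D$ to be nef. In the families at hand the general map is separable,
and we take the $q_j$ to be cut out by one general hyperplane. For a family in
the image of $\alpha$, no two sections meet and all $\ell_G$ vanish. The family
$B'$ is the original family of pointed curves. This gives $\alpha^*v(D)=D$ and
$\alpha^*\cT=0$.

On a test curve, $\ell_G=0$ except for the moving tail of genus $1$ when $d=1$.
For that tail $c_G=\theta+\partial(g-1,[n],0)=0$. All blowups have $e=1$, or
else $e=2$ and $\tau=o$, so (\ref{Eq:blowup}) vanishes. The only varying
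component is rational and carries at most three of the sections $\sigma$ and
$q_j$, so $B'$ is constant in moduli. Hence $v(D)$ has degree $0$.

The values of $\cH$ and $\cL_i$ are immediate. Formula (\ref{Eq:T}) gives
$\cT\cdot\beta_i=\cT\cdot\eta=0$, and $\cT\cdot\gamma=2$ when $d=1$. When
$d\geq2$, a general hyperplane cuts out on the moving component of $\gamma$ the
curve $x^2+tx=c$. In every characteristic this is a smooth rational curve of
degree $2$ over the $t$-line, so adjunction gives $\cT\cdot\gamma=-2+4=2$. \qed

\subsection{The ample cone.}
The pieces now combine into the main result.

\begin{theorem}\label{Th:main}
Let $k$ be an algebraically closed field, let $r,d\geq1$, and let $2g-2+n+d>0$.
Let $N$ be the number of test curves, so that $N=n+2$ when $r,d\geq2$.
\begin{enumerate}
\item Pullback under $\alpha$ and the degrees on the test curves define an
isomorphism
$$N^1\bigl(\oM_{g,n}(\PP^r_k,d)\bigr)\ \xrightarrow{\ \sim\ }\
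N^1(\oM_{g,n+d})^{S_d}\oplus\RR^N.$$
Every class $F$ is tautological, namely
$$F=v(\alpha^*F)+(F\cdot\eta)\,\cH+\tfrac12(F\cdot\gamma)\,\cT
+\sum_i(F\cdot\beta_i)\,\cL_i,$$
where a term is omitted if its test curve is not defined.
\item The class $F$ is nef if and only if $\alpha^*F$ is nef and $F$ has
nonnegative degree on each test curve.
\item The class $F$ is ample if and only if $\alpha^*F$ is ample and $F$ has
positive degree on each test curve.
\end{enumerate}
\end{theorem}

{\bf Proof.} The map in (1) is injective by Proposition \ref{Prop:span}. Lemma
\ref{Lem:values} shows that it is surjective and gives the formula for $F$. In
particular $v(D)$ does not depend on the expression (\ref{Eq:D}). The conditions
in (2) are clearly necessary. They are sufficient because the formula then
writes $F$ as a sum of nef classes, by Proposition \ref{Prop:nef}.

By Kleiman's theorem the ample cone of a projective scheme is the interior of
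its nef cone. Since $\oM_{g,n+d}$ has an $S_d$-invariant ample class, the
interior of the invariant nef cone in the invariant subspace consists of the
invariant ample classes. So (3) follows from (1) and (2). \qed

\subsection{Stable maps over a base.}\label{Sec:base}
Let $S$ be a noetherian scheme. The morphism $\alpha$ and the tautological
classes are defined over the integers. For a geometric point $s$ of $S$, the
coarse space of the fiber of $\ocM_{g,n}(\PP^r_S,d)$ maps finitely and
surjectively onto the fiber of $\oM_{g,n}(\PP^r_S,d)$. Relative ampleness for a
proper morphism is tested on geometric fibers, so we obtain the following.

\begin{corollary}\label{Cor:base}
A line bundle $F$ on $\oM_{g,n}(\PP^r_S,d)$ is ample over $S$ if and only if
$\alpha^*F$ is ample over $S$ and $F$ has positive degree on the test curves in
every geometric fiber.
\end{corollary}

\section{Explicit polarizations}
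Let $\kappa$ and $K_t$ be the tautological classes whose degrees on a family are
$$\kappa=\Bigl(\omega+\sum s_i\Bigr)^2,\qquad
K_t=\Bigl(\omega+\sum s_i+tH\Bigr)^2.$$
Let $\cA=\omega(\sum s_i)\otimes f^*\cO(3)$ on the universal curve
$\pi:C\to\ocM$. The polarization of \cite{ao} is built from a power of $\cA$
whose exponent depends on a bound for the inseparable degrees of the maps. Part
(3) below shows that no such dependence is needed.

\begin{corollary}\label{Cor:explicit}
Let $d\geq2$. The following hold on $\oM_{g,n}(\PP^r_S,d)$, relatively over any
nonempty noetherian scheme $S$.
\begin{enumerate}
\item The class $\kappa+x\cH+y\cT+\sum z_i\cL_i$ is ample if and only if
$y>3/2$, all $z_i>1$, and, when $r\geq2$, $x>-1$.
\item The class $K_t$ is ample if and only if $t>3/4$ and, when $r\geq2$,
$t\neq1$.
\item The class $\det R\pi_*\cA^\nu$ is ample for every $\nu\geq2$.
\end{enumerate}
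\end{corollary}

{\bf Proof.} We may work over an algebraically closed field. The class
$D=12\lambda+\sum\psi-\sum\delta$ is ample on $\oM_{g,n+d}$ in every
characteristic \cite{c1}. It has $b(\tau)=1$ for all $\tau\neq o,\bar o$, so
$b_1=\theta=\partial(\tau_i)=1$. By Noether's formula,
$$v(D)=\kappa-\cH+\tfrac32\cT+\sum\cL_i.$$
Now (1) follows from Theorem \ref{Th:main}, and so does (2), because
$$K_t=v(D)+(t-1)^2\cH+\bigl(2t-\tfrac32\bigr)\cT+(2t-1)\sum\cL_i.$$
For (3), Riemann--Roch gives the numerical identity
$$\det R\pi_*\cA^\nu=\lambda+\binom\nu2K_3
+\frac{3\nu}2\Bigl(\cT+2\cH+2\sum\cL_i\Bigr).$$
Here $K_3$ is ample, $\lambda$ is nef \cite[Chapter V, \S2]{fc}, and the
remaining classes are nef. \qed

\section{Double covers of $\PP^1$ in genus one}
The space $\oM_{1,0}(\PP^1,2)$ is reducible. In characteristic $2$ it also
contains the inseparable degenerations of double covers studied in \cite{ao}.
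Nevertheless its nef cone is the same in all characteristics.

The space $N^1(\oM_{1,2})$ has dimension $2$. Its nef cone is spanned by
$\lambda$ and $\psi_1+\psi_2$. Indeed, both are nef, the first vanishes on the
fibers over $\oM_{1,1}$, and the second vanishes on the curve where the two
markings lie on a rational tail. For $D=\psi_1+\psi_2$ we have $b_1=1$ and
$\theta=2$, and $\cH=0$ because $r=1$. By Theorem \ref{Th:main},
$\oM_{1,0}(\PP^1,2)$ has Picard number $3$, and its nef cone is spanned by
$$\lambda,\qquad\cT,\qquad2\cT-\delta_{o+1}.$$
Here $\delta_{o+1}$ counts the nodes cutting off a rational tail of degree $1$.

\subsection{What remains.}
Theorem \ref{Th:main} reduces ampleness to the same question on
$\oM_{g,n+d}/S_d$, and every class on that space occurs. It does not answer that
question. Where the F-conjecture of \cite{gkm} holds, the nef cone of $\oM$ is
cut out by the test curves and the images of the one-dimensional strata of
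$\oM_{g,n+d}$. By \cite{fm} and \cite[Theorem 0.3]{gkm}, this is so for $g=n=0$
and $d\leq44$ in every characteristic, and for $g+n+d\leq8$ in characteristic
different from $2$.

That finite list does not suffice in general. The F-conjecture for $\oM_{0,n}$
has recently been disproved for large $n$, in characteristic $0$ \cite{f0} and
in each positive characteristic \cite{fp}. Pull a counterexample back to
$\oM_{0,n+d}$ and apply $v$. The resulting class on $\oM_{0,n}(\PP^r,d)$ is
nonnegative on all the curves of the list, but is not nef.

Finally, our results concern numerical classes. In genus $0$ and characteristic
$0$, the paper \cite{chs} also describes the semiample classes. We have not
determined whether $v$ preserves semiampleness in higher genus, or whether $\cT$
is semiample in positive characteristic.

\begin{thebibliography}{99}
\bibitem{ao} D. Abramovich and F. Oort, {\em Stable maps and Hurwitz schemes in
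mixed characteristic}, Contemp. Math. 276 (2001), 89--100.
\bibitem{c1} M. Cornalba, {\em On the projectivity of the moduli spaces of
curves}, J. Reine Angew. Math. 443 (1993), 11--20.
\bibitem{c2} M. Cornalba, {\em A simple proof of the projectivity of
Kontsevich's space of maps}, preprint, 1995.
\bibitem{chs} I. Coskun, J. Harris and J. Starr, {\em The ample cone of the
Kontsevich moduli space}, Canad. J. Math. 61 (2009), 109--123.
\bibitem{ehkv} D. Edidin, B. Hassett, A. Kresch and A. Vistoli, {\em Brauer
groups and quotient stacks}, Amer. J. Math. 123 (2001), 761--777.
\bibitem{fc} G. Faltings and C.-L. Chai, {\em Degeneration of abelian
varieties}, Springer, 1990.
\bibitem{fm} M. Fedorchuk and A. Mellit, {\em Symmetric and non-symmetric
F-conjectures are equivalent}, arXiv:2507.12434.
\bibitem{fmss} W. Fulton, R. MacPherson, F. Sottile and B. Sturmfels,
{\em Intersection theory on spherical varieties}, J. Algebraic Geom. 4 (1995),
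181--193.
\bibitem{gkm} A. Gibney, S. Keel and I. Morrison, {\em Towards the ample cone of
$\overline M_{g,n}$}, J. Amer. Math. Soc. 15 (2002), 273--294.
\bibitem{km} S. Keel and S. Mori, {\em Quotients by groupoids}, Ann. of Math.
145 (1997), 193--213.
\bibitem{kp} B. Kim and R. Pandharipande, {\em The connectedness of the moduli
space of maps to homogeneous spaces}, in Symplectic geometry and mirror
symmetry, World Scientific, 2001, 187--201.
\bibitem{moriwaki} A. Moriwaki, {\em The $\mathbb Q$-Picard group of the moduli
space of curves in positive characteristic}, Internat. J. Math. 12 (2001),
519--534.
\bibitem{p} R. Pandharipande, {\em Intersections of $\mathbb Q$-divisors on
Kontsevich's moduli space $\overline M_{0,n}(\PP^r,d)$ and enumerative
geometry}, Trans. Amer. Math. Soc. 351 (1999), 1481--1505.
\bibitem{vakil} R. Vakil, {\em Murphy's law in algebraic geometry: badly-behaved
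deformation spaces}, Invent. Math. 164 (2006), 569--590.
\bibitem{f0} {\em The F-conjecture is false}, arXiv:2612.44920.
\bibitem{fp} {\em Counterexamples to the F-conjecture in positive
characteristic}, arXiv:2612.44928.
\end{thebibliography}

\end{document}
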